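\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\h}{{\hbar}}
\newcommand{\la}{{\lambda}}
\newcommand{\pa}{{\partial}}
\newcommand{\n}{{\nabla}}
\newcommand{\ga}{{\gamma}}
\newcommand{\G}{{\Gamma}}
\newcommand{\om}{{\omega}}
\newcommand{\Om}{{\Omega}}
\newcommand{\bOm}{{\overline{\Omega}}}
\newcommand{\bul}{{\bullet}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\W}{{\cal W}}
\newcommand{\mL}{{\mathfrak L}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mb}{{\mathfrak b}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\newtheorem{defi}{Definition}
\newtheorem{pred}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Chiral Deformation Quantization versus\\[0.3cm]
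Variational De Rham Cohomology.}\\[0.8cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We use a Fedosov resolution by chiral Weyl algebras to solve the
deformation quantization problem for symplectic Poisson vertex (coisson)
algebras. Such an algebra can be quantized if and only if a single class
in its third variational De Rham cohomology vanishes, and this class does
not depend on the bracket. We also classify the quantizations.
In particular, the arc space of a smooth affine symplectic variety $X$
has a chiral quantization exactly when $c_2(X)=0$ in $H^4(X,\bbC)$, and the
quantizations are then parametrized by formal series with coefficients in
$H^2(X,\bbC)\oplus H^3(X,\bbC)$.
\end{abstract}

\section{Introduction}
Although every symplectic manifold carries a star-product \cite{DL},
\cite{F}, one cannot expect the same statement for vertex algebras.
Chiral differential operators, which quantize the arc space of a cotangent
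bundle, are already obstructed by a characteristic class \cite{GMS},
\cite{MSV}. The problem of deciding which Poisson vertex algebras are
classical limits of vertex algebras goes back to Beilinson and Drinfeld
\cite{BD} and to Tamarkin \cite{T}. Here we solve it for non-degenerate
brackets on smooth differential algebras. The result is the chiral
counterpart of the theorem of De Wilde, Lecomte and Fedosov.

In paper \cite{D} V. Dolgushev, building on the work \cite{WX} of
A. Weinstein and P. Xu, computed the Hochschild cohomology ring of a
quantized symplectic manifold. He resolved the cochains by exterior forms
with values in fiberwise cochains and contracted the latter by a homotopy
equivariant under linear changes of the fiber coordinates. Only scalar forms
survive this contraction. We apply the same idea to a bundle of chiral Weyl
algebras. Since the fiberwise homotopy is natural, it commutes with the
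translation operator, and what survives is the complex of scalar forms
modulo total derivatives. The one new feature is a central term in the
Bianchi identity. We prove that its class is the only obstruction to
quantization.

For cotangent bundles, with the grading along the fibers imposed on the
quantization, the answer was found by Gorbounov, Malikov and Schechtman
\cite{GMS}. Linear brackets, chiral differential operators and first order
quantizations are studied in chapter 3 of \cite{BD}. The cohomology
theories governing deformations of vertex and Poisson vertex algebras were
developed in \cite{BDHK}, \cite{BDHKV}, \cite{DK}, \cite{T}. The closest work
known to us is that of Butson and Nair \cite{BN}. They construct an order by
order obstruction theory for chiral quantizations and show that, for arc
spaces of affine symplectic varieties, it is controlled by De Rham
cohomology. Such a theory gives one obstruction in each order of $\h$.
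We obtain a necessary and sufficient condition for existence to all orders,
with no assumption on the obstruction group, and we treat all symplectic
Poisson vertex algebras. To our knowledge this criterion is new.

Several ingredients of our argument have appeared before. Chiral Weyl
algebras are discussed in \cite{BD}, and the chiral form of Fedosov's
equation is used by S. Li \cite{SLi}. Chiral differential operators were
constructed from a connection in \cite{Ch} and by formal geometry in
\cite{GGW}. The description of their anomaly as a transgression of $\ch_2$
is the subject of \cite{KV}.

The next section contains the definitions and the two main theorems.
In the third section we construct the anomaly class and the Fedosov
resolution and prove the theorems. The last section gives examples and
indicates the limits of the method. Appendix A collects standard facts on
$\la$-brackets. Appendix B constructs the chiral Weyl algebra and the
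fiberwise homotopy.

All algebras are unital algebras over $\bbC$. Exterior forms obey the
Koszul sign rule, and we drop the prefix ``super''. We write
$[a_\la b]=\sum_{n\ge0}\la^n a_{(n)}b/n!$ for the $\la$-bracket of a vertex
algebra and $\pa$ for its translation operator.

\section{Chiral quantizations of a symplectic Poisson vertex algebra.}
Fix a commutative algebra $\kk$ with a derivation $\pa$. The basic case is
$\kk=\bbC$. One may also take the functions on an affine curve with a nowhere
vanishing vector field $\pa$, which corresponds to the setting of \cite{BD}.
A {\it differential algebra} is a commutative $\kk$-algebra with a derivation
extending $\pa$. We call a differential algebra $P$ {\it smooth} if it is
finitely generated as a differential algebra and homomorphisms from $P$ lift
along surjections of differential algebras with square-zero kernel.

Let $\Om=\Om^\bul_{P/\kk}$ be the De Rham algebra of $P$. The derivation
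$\pa$ acts on it and commutes with $d$. The {\it variational De Rham complex}
and its cohomology are
\begin{equation}
\bOm=\Om/\pa\Om\,,\qquad H^\bul_{var}(P)=H^\bul(\bOm,d)\,.
\end{equation}
We denote by $P[\pa]$ the ring of differential operators in $\pa$ with
coefficients in $P$. If $P$ is smooth then $\Om^1$ is a finitely generated
projective $P[\pa]$-module. This is the lifting property for the
surjections $P\oplus N\to P\oplus N'$ of trivial square-zero extensions.

The space $P[\la]$ has two commuting $P[\pa]$-module structures:
\begin{equation}
\label{first}
f\cdot p=\sum_{j\ge0}\frac{\pa^jf}{j!}\,\frac{d^jp}{d\la^j}\,,\qquad
\pa\cdot p=-\la p\,,
\end{equation}
\begin{equation}
\label{second}
f\cdot p=fp\,,\qquad \pa\cdot p=(\la+\pa)p\,.
\end{equation}
For a finitely generated projective $P[\pa]$-module $M$, let $M^\vee$ be the
space of maps $M\to P[\la]$ which are linear for (\ref{first}). It is a
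$P[\pa]$-module via (\ref{second}). We call $M$ a {\it symplectic module}
if it carries a pairing $\langle m_\la n\rangle\in P[\la]$, linear in $m$ for
(\ref{first}) and in $n$ for (\ref{second}), such that
$\langle m_\la n\rangle=-\langle n_{-\la-\pa}m\rangle$ and the induced map
$M\to M^\vee$ is bijective.

A {\it Poisson vertex algebra} is a differential algebra with a Lie conformal
bracket $\{a_\la b\}$ which obeys the Leibniz rule and for which $\kk$ is
central. The formula $\langle da_\la db\rangle=\{a_\la b\}$ defines a pairing
on $\Om^1$.

\begin{defi}
A Poisson vertex algebra is symplectic if it is smooth and this pairing
makes $\Om^1$ a symplectic module.
\end{defi}
For an algebra of differential polynomials this says that the Hamiltonian
operator has an inverse which is again a matrix differential operator.

The main example has $\kk=\bbC$. For a smooth affine variety $X$, the algebra
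$\cO(J_\infty X)$ of functions on the arc space is the differential algebra
freely generated by $\cO(X)$. It is smooth, and
$\Om^1=P[\pa]\otimes_{\cO(X)}\Om^1(X)$. A symplectic form on $X$ makes it a
symplectic Poisson vertex algebra with
\begin{equation}
\label{arc}
\{f_\la g\}=\{f,g\}\,,\qquad f,g\in\cO(X)\,.
\end{equation}

The following notion is standard, see \cite{AKM}, \cite{BD}, \cite{HLi}.
\begin{defi}
A chiral quantization of a Poisson vertex algebra $P$ is a topologically
free $\bbC[[\h]]$-module $V$ with compatible $\bbC[\h]$-linear vertex algebra
structures on all $V/\h^jV$, a central homomorphism $\kk\to V$, and an
isomorphism $V/\h V\cong P$ of commutative vertex algebras over $\kk$ which
takes $\h^{-1}[a_\la b]$ to the bracket of $P$. An equivalence of
quantizations is a $\kk[[\h]]$-linear isomorphism inducing the identity
on $P$.
\end{defi}
No grading is imposed on $V$. We can now state our results.

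\begin{teo}
\label{general}
Every symplectic Poisson vertex algebra $P$ has a characteristic class
$$
\ma(P)\in H^3_{var}(P)\,,
$$
which depends only on the underlying differential algebra. A chiral
quantization of $P$ exists if and only if $\ma(P)=0$. In this case the
equivalence classes of chiral quantizations are in bijection with the points
of an affine space over $\h H^2_{var}(P)[[\h]]$.
\end{teo}

\begin{teo}
\label{arcs}
Let $X$ be a smooth affine variety over $\bbC$, and let $\cO(J_\infty X)$
carry any symplectic Poisson vertex structure. A chiral quantization
exists if and only if
$$
\ch_2(T_X)=0\quad\text{in } H^4(X,\bbC)\,.
$$
In this case the equivalence classes of chiral quantizations are in bijection
with the points of an affine space over
$$
\h\,\big(H^2(X,\bbC)\oplus H^3(X,\bbC)\big)[[\h]]\,.
$$
For a symplectic variety $X$ and the bracket (\ref{arc}) the condition reads
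$c_2(X)=0$.
\end{teo}

{\bf Remark.} In ordinary Fedosov quantization the symplectic Lie algebra
embeds into the Weyl algebra by quadratic elements. In the chiral Weyl
algebra these elements generate a non-trivial central extension. This is
the origin of $\ma(P)$, and it explains why $\ma(P)$ occurs in one order
of $\h$ only.

\section{Fedosov resolution of a chiral quantization}
We first attach a bundle of chiral Weyl algebras to any symplectic module
and study connections on it. We then take the module $\Om^1$ and show that
chiral quantizations are the same as algebras of horizontal sections of
flat connections.

\subsection{The bundle of chiral Weyl algebras and its anomaly.}
Let $P$ be a smooth differential algebra and $M$ a symplectic module. Put
$S={\rm Sym}_P M$, and write $y(m)\in S^1$ for the element given by $m\in M$.
The algebra $\Om\otimes_PS$ has the {\it fiberwise bracket}, for which $\Om$
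is central and $\{y(m)_\la y(n)\}=\langle m_\la n\rangle$.

Proposition \ref{weyl} of Appendix B quantizes this bracket by a vertex
algebra structure on $W=\Om\otimes_PS[\h]$. All products preserve the
{\it degree}, defined by
$$
\deg\Om=0\,,\qquad \deg y(m)=1\,,\qquad \deg\h=2\,.
$$
We complete in this degree, separately in each exterior degree $q$:
$$
\cS^q=\prod_{p\ge0}\Om^q\otimes_PS^p\,,\qquad \W^q=\cS^q[[\h]]\,.
$$
The elements of degree $\ge p$ form an ideal of $\W$, and the quotient is
an ordinary vertex algebra. Hence the vertex algebra identities hold in $\W$,
with convergent sums in place of finite ones.

The quotient $\mL=\W/\pa\W$ is a graded Lie algebra. It acts on $\W$ by
derivations, and both the bracket and the action are given by
\begin{equation}
[a,b]=(\ad a)\,b=\h^{-1}a_{(0)}b\,.
\end{equation}
As a vector space $\mL=\mL_0[[\h]]$, where $\mL_0=\cS/\pa\cS$. By
(\ref{exact}) and skew-symmetry, $\ad a$ acts on the generators $y(m)$ exactly
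as the classical Hamiltonian derivation of $a$ does. Therefore proposition
\ref{homot} of Appendix B gives
\begin{equation}
\label{center}
\ad a=0\quad\Longleftrightarrow\quad a\in\bOm[[\h]]\subset\mL\,.
\end{equation}
We call the elements of $\bOm[[\h]]$ {\it scalar}.

A {\it connection} on $M$ is a derivation $\n$ of $\Om\otimes_PS$ which
commutes with $\pa$, equals $d$ on $\Om$ and maps $S^1$ to $\Om^1\otimes_PS^1$.
It is {\it symplectic} if it is also a derivation of the fiberwise bracket.
A symplectic connection respects the defining relations (\ref{rel}) of $W$.
So its values on the generators define a degree preserving derivation of
$\W$, also denoted by $\n$. This derivation agrees with the classical one
modulo $\h$.

\begin{pred}
\label{anomaly}
Symplectic connections exist. For each of them $\n^2=\ad R$ with
$R\in\mL^2$ of degree $2$, and
\begin{equation}
\label{a}
\n R=\h\,\alpha\,,\qquad \alpha\in\bOm^3\,,\qquad d\alpha=0\,.
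\end{equation}
For $\ga\in\mL^1$ put $D_\ga=\n+\ad\ga$ and
$F(\ga)=R+\n\ga+\frac12[\ga,\ga]$. Then
\begin{equation}
\label{bianchi}
D_\ga^2=\ad F(\ga)\,,\qquad D_\ga F(\ga)=\h\,\alpha\,.
\end{equation}
The class $\ma(M)=[\alpha]\in H^3_{var}(P)$ does not depend on $\n$, on $R$, or
on the symplectic pairing of $M$.
\end{pred}
{\bf Proof.} As a direct summand of a free $P[\pa]$-module, $M$ has a
connection $\n'$. Its defect
$$
\phi(a,b)=\n'\{a_\la b\}-\{\n'a_\la b\}-\{a_\la\n'b\}\,,\qquad a,b\in S\,,
$$
is a fiberwise $2$-cochain. Its values on generators lie in $\Om^1[\la]$, so
it is closed by (\ref{b-fib}). By proposition \ref{homot}, $\phi=\mb\xi$ with
$\xi(S^1)\subset\Om^1\otimes_PS^1$. The connection $\n'+\xi$ is symplectic.

The classical derivation $\n^2$ is a fiberwise $1$-cocycle which maps $S^1$
to $\Om^2\otimes_PS^1$. By the same proposition it has a Hamiltonian
$R\in\Om^2\otimes_PS^2$. The derivations $\n^2$ and $\ad R$ of $\W$ agree on
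generators and hence coincide. Next, $\ad(\n R)=[\n,\n^2]=0$. Thus $\n R$ is a
scalar of degree $2$, that is, $\n R=\h\alpha$. Moreover
$\h\,d\alpha=[R,R]=0$, since $R$ is even. The first equation in
(\ref{bianchi}) is immediate. The Jacobi identity gives $[\ga,[\ga,\ga]]=0$,
so
$$
D_\ga F(\ga)=\n R+[R,\ga]+[\n\ga,\ga]+[\ga,R]+[\ga,\n\ga]=\n R\,.
$$

By (\ref{center}), another choice of $R$ differs by $\h\beta$ with
$\beta\in\bOm^2$, and this changes $\alpha$ by $d\beta$. The difference of two
symplectic connections is a fiberwise $1$-cocycle. So any other symplectic
connection is $D_\ga$ with $\ga$ of degree $2$, and by (\ref{bianchi}) it
gives the same class.

It remains to vary the pairing. The class $\ma$ is additive under orthogonal
sums, because the two Weyl algebras commute and their elements $R$ can be
added. Let $M^-$ be $M$ with the opposite pairing. Multiplication by
$\sqrt{-1}$ is an isometry $M\cong M^-$. In $M\oplus M^-$ the diagonal and the
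antidiagonal are complementary isotropic submodules, and the pairing
identifies the second with the dual of the first. Hence
\begin{equation}
\label{double}
2\,\ma(M)=\ma(M\oplus M^\vee)\,,
\end{equation}
where $M\oplus M^\vee$ has its tautological pairing. The right hand side
involves only the module $M$. $\Box$

For a symplectic Poisson vertex algebra we set $\ma(P)=\ma(\Om^1)$.

Let us compute this class for $P=\cO(J_\infty X)$ and $\kk=\bbC$. Denote by
$\iota$ the contraction of forms with the derivation $\pa$ of $P$, so that
$\pa=d\iota+\iota d$ on $\Om$.

\begin{pred}
\label{chern}
For $q\ge2$ the map $(\mu,\nu)\mapsto\mu+\iota\nu$ induces an isomorphism
\begin{equation}
\label{Hvar}
H^q(X,\bbC)\oplus H^{q+1}(X,\bbC)\cong H^q_{var}(\cO(J_\infty X))\,.
\end{equation}
If $K$ is the curvature of a connection on $T^*X$, then for every symplectic
Poisson vertex structure
\begin{equation}
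\label{a-arc}
\ma(\cO(J_\infty X))=-\tfrac14\,[\,\iota\tr K^2\,]\,.
\end{equation}
\end{pred}
{\bf Proof.} Grade $\Om$ by the number of derivatives $\pa$. The grading
operator is the Lie derivative along a derivation of $P$, so it is homotopic
to zero. Thus $\Om$ has the same cohomology as its part $\Om^\bul(X)$ of
weight zero. By Grothendieck's theorem this cohomology is $H^\bul(X,\bbC)$.

The operator $\pa$ is injective on $\Om^q$ for $q\ge1$. Indeed, take \'etale
coordinates $x^i$, and let $p$ be the largest number such that some
$d\pa^px^i$ occurs in a given form. Then some $d\pa^{p+1}x^i$ occurs in its
derivative. Since $\pa$ is homotopic to zero, the long exact sequence of
$\pa:\Om\to\Om$ gives, for $q\ge 2$,
$$
0\to H^q(X,\bbC)\to H^q_{var}(P)\to H^{q+1}(X,\bbC)\to0\,.
$$
For a closed form $\nu$ we have $d\iota\nu=\pa\nu$. So $\iota$ splits the
sequence, which proves (\ref{Hvar}).

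Now let $E$ be a symplectic vector bundle on $X$ with a symplectic
connection. Then $M_E=P[\pa]\otimes_{\cO(X)}\G(X,E)$ is a symplectic module
with a symplectic connection. Choose a Zariski local symplectic frame of $E$,
and let $y=(y^i)$ be the column of the corresponding generators. We have
$$
[y^i{}_\la y^j]=\h\,\om^{ij}\,,\qquad \n y=\G y\,,\qquad
\n^2y=K_E\,y\,,\qquad K_E=d\G-\G^2\,,
$$
where $\om$ is a constant matrix and $\G\om+\om\G^t=0$. Put
$Y^{ij}=y^i_{(-1)}y^j$. The field of $f\in\Om$ is multiplication by
$e^{z\pa}f$. Consequently
\begin{equation}
\label{normal}
(fy^i)_{(-1)}y^j=fY^{ij}+\h\,\om^{ij}\pa f\,,\qquad
y^i_{(-1)}(fy^j)=fY^{ij}\,.
\end{equation}
Under a change of symplectic frame $y\mapsto gy$ we therefore have
$$
Y\mapsto gYg^t+\h\,(\pa g)\,\om g^t\,,\qquad
(\iota\G)\,\om\mapsto g(\iota\G)\,\om g^t+(\pa g)\,\om g^t\,.
$$
So the matrix $N=Y-\h(\iota\G)\om$ transforms as a tensor, and
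$$
R=-\tfrac12\tr(\om^{-1}K_EN)
$$
is a globally defined element of $W$. It satisfies $(\ad R)y=K_Ey$.

By (\ref{normal}), $\n Y=\G Y+Y\G^t+\h(\pa\G)\om$. Using
$\pa\G=d\iota\G+\iota d\G$ we get
$$
\n N-\G N-N\G^t=\h\big(\iota d\G+\G\,\iota\G-(\iota\G)\G\big)\om
=\h\,(\iota K_E)\,\om\,.
$$
Since $dK_E=\G K_E-K_E\G$, the terms containing $N$ cancel in $\n R$, and
$$
\n R=-\frac{\h}2\tr(K_E\,\iota K_E)=-\frac{\h}4\,\iota\tr K_E^2\,.
$$
For $E=T^*X\oplus TX$ we have $M_E=\Om^1\oplus(\Om^1)^\vee$ and
$\tr K_E^2=2\tr K^2$. Thus (\ref{a-arc}) follows from (\ref{double}). $\Box$

\subsection{Fiberwise cochains and flat connections.}
From now on $P$ is a symplectic Poisson vertex algebra and $M=\Om^1$. We fix
$\n$, $R$ and $\alpha$ as in proposition \ref{anomaly}. The next statement
provides formal Darboux coordinates, as in the classical part of Fedosov's
construction \cite{EW}. It also plays the role of the fiberwise acyclicity
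used in \cite{D}. The complex $C^\bul$ is recalled in Appendix A.

\begin{pred}
\label{darboux}
There is a homomorphism of Poisson vertex algebras $\tau_0:P\to\cS^0$ over
$\kk$ such that
\begin{equation}
\label{taylor}
\tau_0(f)=f+y(df)+\text{terms of degree}\ge2\,.
\end{equation}
The complex $C^\bul(P,\cS^q)$ of $\kk$-linear polyderivations along $\tau_0$
has cohomology
\begin{equation}
\label{acyclic}
H^0=\bOm^q\,,\qquad H^{\ge1}=0\,.
\end{equation}
\end{pred}
{\bf Proof.} By smoothness, $f\mapsto f+y(df)$ lifts to a homomorphism of
differential algebras $\tau:P\to\cS^0$. We claim that restriction along any
such $\tau$ is a bijection from continuous fiberwise polyderivations of
$\cS^0$ to $\kk$-linear polyderivations of $P$, both with values in $\cS^q$.

It suffices to check this for values in $\Om^q\otimes_PB$, where
$B=S/S^{\ge p}$. Polyderivations of the two kinds are polylinear maps on the
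$B[\pa]$-modules $B\otimes_PM$ and $B\otimes_{\tau}M$, respectively.
Restriction is induced by the map
$$
B\otimes_\tau M\to B\otimes_PM\,,\qquad 1\otimes df\mapsto d_y\tau(f)\,,
$$
where $d_y$ is the differential along the fibers. This is a map of finitely
generated projective $B[\pa]$-modules, and it is the identity modulo a
nilpotent ideal. So it is an isomorphism, and the claim follows.

In particular, $\tau\{a_\la b\}$ extends uniquely to a fiberwise
biderivation $\{\ _\la\ \}'$ of $\cS^0$. Its Jacobiator vanishes on $\tau(P)$,
so it vanishes identically. On generators, $\{\ _\la\ \}'$ agrees with the
fiberwise bracket in degree $0$. Let $\phi$ be the lowest term of their
difference, with values on generators of degree $p\ge1$. The Jacobi identity
in degree $p-1$ says that $\mb\phi=0$. By proposition \ref{homot},
$\phi=\mb\xi$ with $\xi(S^1)\subset S^{p+1}$. Replacing $\tau$ by $e^\xi\tau$
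removes $\phi$ and does not change $\tau$ in degrees $\le p$. The process
converges to the required $\tau_0$.

Restriction along $\tau_0$ commutes with the differentials, because $\tau_0$
preserves the brackets. Hence (\ref{acyclic}) follows from proposition
\ref{homot}. $\Box$

By a {\it gauge transformation} we mean an automorphism $e^{\ad u}$ of $\W$
with $u\in\h\mL^0$. These form an $\h$-adically complete group. The following
proposition is the main step towards showing that every quantization is of
Fedosov type. For star-products the latter statement is proved in \cite{NT},
\cite{Xu}.

\begin{pred}
\label{embed}
Let $V$ be a chiral quantization of $P$.
\begin{enumerate}
\item The map $\tau_0$ lifts to a $\kk[[\h]]$-linear homomorphism
$\tau:V\to\W^0$.
\item Any two such lifts differ by a gauge transformation.
\item Every $\kk[[\h]]$-linear derivation $V\to\W^q$ along $\tau$ equals
$(\ad u)\circ\tau$ for some $u\in\mL^q$, which is unique up to a scalar.
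\end{enumerate}
\end{pred}
{\bf Proof.} Put $V_j=V/\h^jV$ and $U_j=\W^0/\h^j\W^0$. Both carry the divided
bracket $\{a_\la b\}_\h=\h^{-1}[a_\la b]$. We call a homomorphism $V_j\to U_j$
{\it strict} if it preserves the divided bracket. Thus $\tau_0$ is a strict
homomorphism for $j=1$. We lift a strict homomorphism $\tau:V_j\to U_j$ to a
strict homomorphism $V_{j+1}\to U_{j+1}$ in two steps.

First we find a lift which need not be strict. Consider
$$
E=\{(a,u)\in V_{j+1}\times U_{j+1}\ :\
\tau(a\bmod\h^j)=u\bmod\h^j\}\,.
$$
This subalgebra is closed, where $V_{j+1}$ has the discrete topology. It maps
onto $V_{j+1}$ with kernel $I=\h^jU_{j+1}$. Since $\tau$ is strict, $E$ is
stable under the divided bracket. Hence all non-negative products of elements
of $E$ lie in $\h E$, and so do the right hand sides of (\ref{qcomm}) and
(\ref{qass}). Therefore the $(-1)$-product makes $E/\h E$ a commutative
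associative differential algebra.

We have $I\cap\h E=0$. Indeed, suppose that $(a,u)\in E$ and $\h a=0$. Then
$\h^j$ divides $a$, so it divides $u$, and $\h u=0$. Thus
$$
0\to I\to E/\h E\to P\to0
$$
is a square-zero extension of differential algebras. It has a section
because $P$ is smooth. Let $E'\subset E$ be the preimage of the image of this
section. Then $E'$ is a $\kk[\h]$-submodule which contains $1$ and is stable
under all products, and $E=E'\oplus I$. So $E'$ is the graph of a homomorphism
$\tau':V_{j+1}\to U_{j+1}$ lifting $\tau$.

Next we correct $\tau'$. The equation
$$
\{\tau'a_\la\tau'b\}_\h-\tau'\{a_\la b\}_\h=\h^j\phi(a,b)
$$
defines a sesquilinear skew-symmetric operation $\phi$ on $P$ with values in
$\cS^0$, which vanishes on $\kk$. Apply (\ref{wick}) in $V_{j+1}$ and in
$U_{j+1}$. The integral term is preserved by $\tau'$, since it has a factor
$\h$. The other terms give the Leibniz rule for $\phi$. Thus
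$\phi\in C^2(P,\cS^0)$. Comparing the Jacobi identities of the two divided
brackets gives $\mb\phi=0$. By (\ref{acyclic}), $\phi=\mb\xi$ for a derivation
$\xi$ along $\tau_0$ which commutes with $\pa$. Then $\tau'-\h^j\xi$ is a
strict homomorphism. This proves the first claim.

A derivation $\eta:V\to\W^q$ along $\tau$ is also a derivation of the divided
bracket, as $\W$ has no $\h$-torsion. Its reduction modulo $\h$ is thus a
cocycle in $C^1(P,\cS^q)$. By (\ref{acyclic}) there is $u_0\in\mL^q_0$, unique
up to a scalar, such that $\eta-(\ad u_0)\circ\tau$ is divisible by $\h$.
Dividing by $\h$ and repeating the argument we get the third claim.

Finally, if two lifts agree modulo $\h^j$, the coefficient of $\h^j$ in their
difference is a cocycle in $C^1(P,\cS^0)$. So it can be removed by a
transformation $e^{\h^j\ad u}$. The product of these transformations
converges, which proves the second claim. $\Box$

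The map $\n\circ\tau_0$ is a cocycle in $C^1(P,\cS^1)$. By (\ref{acyclic}) we
may fix $\ga_0\in\mL^1_0$ such that the derivation $D_0=D_{\ga_0}\bmod\h$ of
$\cS$ annihilates $\tau_0(P)$. Then $D_0^2$ annihilates $\tau_0(P)$ as well.
So, again by (\ref{acyclic}), the element
$$
F_0=F(\ga_0)\bmod\h
$$
is a scalar, and $D_0^2=0$. By (\ref{bianchi}), $dF_0=0$.

We call $\ga\in\ga_0+\h\mL^1$ a {\it Fedosov element} if $F(\ga)$ is a scalar.

\begin{pred}
\label{flat}
The complexes $(\cS,D_0)$ and $(\mL_0,D_0)$ have no cohomology in positive
degrees. The map $\sigma$ which sets $y=0$ identifies their zeroth cohomology
with $P$ and $P/\pa P$, respectively. For every Fedosov element $\ga$ the
space
$$
V_\ga=\ker D_\ga\cap\W^0
$$
is a chiral quantization of $P$.
\end{pred}
{\bf Proof.} Let $\delta$ be the $\Om$-linear derivation of $\Om\otimes_PS$
with $\delta y(m)=m\in\Om^1$. Equation (\ref{taylor}) and $D_0\tau_0=0$ imply
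that $D_0+\delta$ does not lower the degree. Let $\delta^*$ be the $S$-linear
derivation which sends $m\in\Om^1$ to $y(m)$. Both $\delta$ and $\delta^*$
commute with $\pa$, and
$$
\delta\delta^*+\delta^*\delta=p+q\quad\text{on }\ \Om^q\otimes_PS^p\,.
$$
In either complex, the lowest term of a $D_0$-cocycle is $\delta$-closed.
In positive exterior degree it is therefore $\delta$-exact, and we can remove
it by adding a coboundary. Iterating, we see that the cocycle is exact.
In exterior degree zero the lowest term must have degree $0$. So $\sigma$ is
injective on cocycles, and it is surjective because $\sigma\tau_0={\rm id}$.

For a Fedosov element $D_\ga^2=0$. Since $H^1(\cS,D_0)=0$, every element of
$\tau_0(P)$ lifts, order by order, to $V_\ga$. Hence
$\sigma:V_\ga\to P[[\h]]$ is bijective, and $V_\ga/\h V_\ga=\tau_0(P)$ as a
Poisson vertex algebra. The space $V_\ga$ contains $\kk$ and is stable under
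all products. The reduction of $\sigma$ modulo $\h^j$ factors through the
quotient of $\W^0$ by the elements of degree $\ge2j$, which is an ordinary
vertex algebra. So for $a,b\in V_\ga$ we have $a_{(n)}b\in\h^jV_\ga$ when $n$
is large. Thus $V_\ga/\h^jV_\ga$ is a vertex algebra. $\Box$

~\\
{\bf Proofs of theorems \ref{general} and \ref{arcs}.}
The class $\ma(P)=[\alpha]$ is independent of the bracket by proposition
\ref{anomaly}. Consider the set
\begin{equation}
\label{periods}
{\cal T}=\big\{\,\Phi\in F_0+\h\,\bOm^2[[\h]]\ :\ d\Phi=\h\,\alpha\,\big\}
\big/\,\h\,d\,\bOm^1[[\h]]\,.
\end{equation}
It is non-empty exactly when $\ma(P)=0$, and then it is an affine space over
$\h H^2_{var}(P)[[\h]]$. To prove theorem \ref{general} we identify $\cal T$
with the set of equivalence classes of quantizations.

A gauge transformation $g=e^{\ad u}$ acts on $\ga_0+\h\mL^1$ by the usual
formula
$$
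g\cdot\ga=\ga-\frac{e^{\ad u}-1}{\ad u}\,D_\ga u\,.
$$
We have $D_{g\cdot\ga}=gD_\ga g^{-1}$ and $F(g\cdot\ga)=gF(\ga)$. In
particular, $g$ does not change the curvature of a Fedosov element, and it
induces an equivalence $V_\ga\cong V_{g\cdot\ga}$.

Let $V$ be a quantization and choose $\tau$ as in proposition \ref{embed}.
Apply the third claim of that proposition to $\n\circ\tau$. We get $\ga$ with
$D_\ga\circ\tau=0$. By (\ref{acyclic}) we may add a scalar so that
$\ga\equiv\ga_0\bmod\h$, and then $\ga$ is unique up to $\h\bOm^1[[\h]]$.
Since $(\ad F(\ga))\circ\tau=D_\ga^2\circ\tau=0$, the curvature $F(\ga)$ is a
scalar. The map $\tau:V\to V_\ga$ is the identity of $P$ modulo $\h$, so it is
an equivalence. By (\ref{bianchi}), $dF(\ga)=\h\alpha$. Thus $F(\ga)$ defines
a point of $\cal T$. By the second claim of proposition \ref{embed} this point
depends only on the equivalence class of $V$.

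Every point of $\cal T$ arises in this way. Take $\Phi$ as in
(\ref{periods}) and suppose that
$$
F(\ga)-\Phi=\h^je\bmod\h^{j+1}\,,\qquad e\in\mL_0^2\,.
$$
This holds for $\ga=\ga_0$ and $j=1$. By (\ref{bianchi}),
$$
D_\ga(F(\ga)-\Phi)=\h\alpha-d\Phi=0\,,
$$
so $D_0e=0$. By proposition \ref{flat}, $e=D_0\beta$. Replacing $\ga$ by
$\ga-\h^j\beta$ increases $j$ by one. In the limit $F(\ga)=\Phi$, and $V_\ga$
is a quantization with invariant $\Phi$.

Conversely, let two Fedosov elements $\ga$ and $\ga'$ give the same point of
$\cal T$. Adding a scalar to $\ga'$ does not change $V_{\ga'}$, so we may
assume that $F(\ga)=F(\ga')$. If $\ga'-\ga=\h^j\beta\bmod\h^{j+1}$ with
$j\ge1$, then $D_0\beta=0$. By proposition \ref{flat}, $\beta=D_0u$, and
$e^{\h^j\ad u}\cdot\ga'$ agrees with $\ga$ modulo $\h^{j+1}$. The product of
these gauge transformations converges to an equivalence $V_{\ga'}\cong V_\ga$.
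Theorem \ref{general} is proved.

The form $\tr K^2$ represents a non-zero multiple of $\ch_2(T_X)$. So theorem
\ref{arcs} follows from theorem \ref{general} and proposition \ref{chern}.
For a symplectic variety $c_1=0$, and hence $\ch_2=-c_2$. $\Box$

\section{Concluding remarks}
We end with some consequences of the two theorems.

First, a Poisson algebra may have a star-product while its arc space has no
quantization of any kind.

\begin{cor}
Let $X=SL_{n+1}/GL_n$ be a semisimple coadjoint orbit of minimal positive
dimension. For $n\ge2$ the Poisson vertex algebra $\cO(J_\infty X)$ has no
chiral quantization.
\end{cor}
Indeed, $X$ is an affine bundle over ${\mathbb P}^n$ modelled on the cotangent
bundle. Its total Chern class is $(1-t^2)^{n+1}$, where $t$ is the hyperplane
class, so $c_2(X)\ne0$.

Similarly, for a smooth affine variety $B$ we have $c_2(T^*B)=-2\ch_2(T_B)$.
Hence the obstruction of \cite{GMS} to the existence of chiral differential
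operators on $B$ cannot be avoided by giving up the grading.

Second, quantizations exist in many cases where the obstruction group is not
zero.

\begin{cor}
If a smooth affine variety $X$ has stably trivial tangent bundle, then every
symplectic Poisson vertex structure on $\cO(J_\infty X)$ has a chiral
quantization. If $X$ is an affine space, the quantization is unique up to
equivalence. $\Box$
\end{cor}
This applies to every smooth symplectic complete intersection in an affine
space, for instance to the smooth fibers of the adjoint quotient map on a
Slodowy slice.

Third, the resolution computes the derivations of a quantization, in the
same way as the resolution of \cite{D}, \cite{WX} computes Hochschild
cohomology.

\begin{pred}
For a chiral quantization $V$ of a symplectic Poisson vertex algebra $P$, the
$\kk[[\h]]$-linear derivations of $V$ modulo the derivations $\h^{-1}a_{(0)}$,
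$a\in V$, form the module $H^1_{var}(P)[[\h]]$.
\end{pred}
{\bf Proof.} We may take $V=V_\ga$. By the third claim of proposition
\ref{embed}, the derivations of $V$ form the zeroth cohomology of
$(\mL/\bOm[[\h]],D_\ga)$. By proposition \ref{flat} and $\h$-adic
approximation, $H^1(\mL,D_\ga)=0$ and $V$ maps onto $H^0(\mL,D_\ga)$. It
remains to use the long exact sequence of $\bOm[[\h]]\subset\mL$. $\Box$

Finally, let us say what is not proved here. The theorems concern algebras,
that is, the affine case, and we make no claim about gluing quantizations
into a sheaf on a non-affine variety. Non-degeneracy of the bracket is
essential in proposition \ref{homot}. Our method therefore says nothing about
a chiral analogue of Kontsevich's theorem for degenerate brackets.

\section*{Appendix A. Algebraic structures on $\la$-brackets.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
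In any vertex algebra \cite{Kac} even elements satisfy
\begin{equation}
\label{qcomm}
a_{(-1)}b-b_{(-1)}a=\sum_{n\ge0}\frac{(-1)^n}{(n+1)!}\,\pa^{n+1}(a_{(n)}b)\,,
\end{equation}
\begin{equation}
\label{qass}
(a_{(-1)}b)_{(-1)}c-a_{(-1)}b_{(-1)}c=
\sum_{n\ge0}\big(a_{(-n-2)}b_{(n)}c+b_{(-n-2)}a_{(n)}c\big)\,.
\end{equation}
Suppose that the algebra has no $\h$-torsion and is commutative modulo $\h$.
Then the divided bracket $\{a_\la b\}_\h=\h^{-1}[a_\la b]$ is a Lie conformal
bracket, and it descends to the quotient by any power of $\h$. The
non-commutative Wick formula takes the form
\begin{equation}
\label{wick}
\{a_\la\, b_{(-1)}c\}_\h=(\{a_\la b\}_\h)_{(-1)}c+b_{(-1)}\{a_\la c\}_\h
+\h\int_0^\la\{\{a_\la b\}_\h{}_{\,\mu}\, c\}_\h\,d\mu\,.
\end{equation}

We now recall the variational Poisson complex \cite{DK}. Let $B$ be a
differential algebra and $N$ a $B[\pa]$-module. Formulas (\ref{first}),
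applied to each variable, give $r$ commuting $B[\pa]$-module structures on
$N[\la_1,\dots,\la_r]$. They descend to
$$
N_r=N[\la_1,\dots,\la_r]\big/(\pa+\la_1+\dots+\la_r)N[\la_1,\dots,\la_r]\,.
$$
Thus $N_0=N/\pa N$, $N_1=N$ and $N_2=N[\la]$. A {\it polyderivation} of arity
$r$ is a map $B^{\otimes r}\to N_r$ with two properties. It is skew-symmetric
under simultaneous permutations of the arguments and of the $\la_i$. In its
$i$-th argument it is a derivation commuting with $\pa$ for the $i$-th module
structure. Polyderivations which vanish on a differential subalgebra $B'$ are
the same as skew-symmetric $B[\pa]$-polylinear maps on $\Om^1_{B/B'}$. For a
complete module such as $\cS^q$ we take the inverse limit over its quotients.

Let $B$ be a Poisson vertex algebra which acts on $N$ through a homomorphism
of Poisson vertex algebras. Then the polyderivations form a complex
$C^\bul(B,N)$ with the Chevalley--Eilenberg differential $\mb$. For $a\in N_0$
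the derivation $-\mb a$ is the Hamiltonian derivation
$\{a_\la\,\cdot\,\}|_{\la=0}$. For $\xi\in C^1$
\begin{equation}
(\mb\xi)(a,b)=\{\xi a_\la b\}+\{a_\la\xi b\}-\xi\{a_\la b\}\,.
\end{equation}
For $\phi\in C^2$ the cochain $\mb\phi$ is the linearization of the Jacobiator
in the direction $\phi$. The Jacobiator of any element of $C^2(B,B)$ is a
polyderivation of arity $3$.

\section*{Appendix B. The chiral Weyl algebra and the fiberwise homotopy.}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}
Here $M$ is a symplectic module over a smooth differential algebra $P$, and
$S={\rm Sym}_PM$. The first statement is a Poincar\'e--Birkhoff--Witt theorem,
compare \cite{BD}. We give a direct proof in the spirit of the bicharacter
construction of \cite{Bo}.

\begin{pred}
\label{weyl}
Let $W$ be the vertex algebra generated by a central copy of the commutative
vertex algebra $\Om[\h]$ and by elements $y(m)$, linear in $m\in M$, with the
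relations
\begin{equation}
\label{rel}
y(\pa m)=\pa y(m)\,,\quad y(fm)=f_{(-1)}y(m)\,,\quad
[y(m)_\la y(n)]=\h\langle m_\la n\rangle\,,
\end{equation}
where $f\in P$. There is a graded isomorphism $W\cong\Om\otimes_PS[\h]$,
compatible with $\pa$ and with multiplication by $\Om[\h]$. It identifies
$W/\h W$ with the Poisson vertex algebra $\Om\otimes_PS$, and
\begin{equation}
\label{exact}
[y(m)_\la a]=\h\,\{y(m)_\la a\}\qquad\text{for all }a\in\Om\otimes_PS[\h]\,.
\end{equation}
\end{pred}
{\bf Proof.} The space $P((z))$ has two commuting $P[\pa]$-module structures.
In the first, $f$ and $\pa$ act by $e^{z\pa}f$ and $\pa_z$. In the second they
act by $f$ and $\pa-\pa_z$. The surjection
${\rm Res}_z\,e^{\la z}:P((z))\to P[\la]$ takes these structures to
(\ref{first}) and (\ref{second}). Since $M\otimes_\bbC M$ is projective over
$P[\pa]\otimes_\bbC P[\pa]$, the pairing lifts to a bilinear map
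$G_z(m,n)\in P((z))$. By skew-symmetry $e^{z\pa}G_{-z}(n,m)$ is another lift.
Taking the average, we may assume that the two coincide.

Let $G_z(m)$ be the $\Om[\h]$-linear derivation of $\Om\otimes_PS[\h]$ which
sends $y(n)$ to $G_z(m,n)$. Consider the fields
$$
Y(f,z)=e^{z\pa}f\quad(f\in\Om[\h])\,,\qquad
Y(y(m),z)=e^{z\pa}y(m)+\h\,G_z(m)\,.
$$
They are translation covariant and regular on the vector $1$, and their modes
generate the whole space from $1$. The fields $Y(f,z)$ are central, and
$$
[Y(y(m),z),Y(y(n),w)]=\h\,(i_{z,w}-i_{w,z})\,e^{w\pa}G_{z-w}(m,n)\,,
$$
where $i_{z,w}$ and $i_{w,z}$ are the two expansions of the powers of $z-w$.
So the fields are mutually local. These are the hypotheses of the existence
theorem \cite[Theorem 4.5]{Kac}, which yields a vertex algebra structure with
the given fields. The relations (\ref{rel}), formula (\ref{exact}) and the
description of the classical limit are read off from the fields.

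We obtain a graded surjection $W\to\Om\otimes_PS[\h]$. It is bijective modulo
$\h$, because (\ref{rel}) shows that $W/\h W$ is a quotient of $\Om\otimes_PS$.
The target has no $\h$-torsion, so the kernel $J$ satisfies $J=\h J$. As $W$ is
non-negatively graded, $J=0$. $\Box$

By {\it fiberwise cochains} we mean polyderivations of $S$ with values in
$\Om\otimes_PS$ which vanish on $P$. They are determined by their values on
the generators. The brackets of generators lie in $P$, so the differential is
\begin{equation}
\label{b-fib}
(\mb\phi)(m_0,\dots,m_r)=\sum_{i=0}^r(-1)^i
\{y(m_i)_{\la_i}\,\phi(m_0,\dots,\widehat{m_i},\dots,m_r)\}\,.
\end{equation}
It preserves the exterior degree and lowers by one the degree of the values
on generators. The following form of the exactness of the variational complex
(compare \cite{DK}) replaces the homotopy formula for the Weyl algebra used
in \cite{D}.

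\begin{pred}
\label{homot}
The cohomology of the complex of fiberwise cochains is $\bOm$, placed in
arity zero. The same holds for fiberwise cochains with values in $\cS$.
\end{pred}
{\bf Proof.} Put $N=\Om\otimes_PS$. To an element
$a\otimes n_1\wedge\dots\wedge n_r$ of $N\otimes_P\Lambda^r_PM$ assign the map
$$
(m_1,\dots,m_r)\mapsto a\,\det\big(\langle m_i{}_{\,\la_i}n_j\rangle\big)
\in N[\la_1,\dots,\la_r]\,.
$$
This identifies $N\otimes_P\Lambda^r_PM$ with the space of skew-symmetric
polylinear maps from $M$ to $N[\la_1,\dots,\la_r]$. Indeed, $M\cong M^\vee$,
and the natural map from $N\otimes_P(M^\vee)^{\otimes_P r}$ to the space of all
polylinear maps is bijective. The last fact is clear for free modules, since
$P[\pa]^\vee=P[\la]$, and it passes to direct summands.

Under this identification $\pa$ becomes $\pa+\la_1+\dots+\la_r$. The module
$M$ is projective, so polylinear maps to $N_r$ lift to
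$N[\la_1,\dots,\la_r]$. Hence the fiberwise cochains of arity $r$ form the
space
\begin{equation}
\label{fib-DR}
(N\otimes_P\Lambda^r_PM)\big/\pa\,(N\otimes_P\Lambda^r_PM)\,.
\end{equation}
Expanding the determinant, we see that (\ref{b-fib}) is induced by the De Rham
differential $d_y$ along the fibers.

Let $\kappa$ be the contraction with the fiberwise Euler vector field. It is
the $N$-linear derivation which sends $m\in\Lambda^1_PM$ to $y(m)$. It commutes
with $\pa$, and
$$
d_y\kappa+\kappa d_y=p+r\quad\text{on }\
\Om\otimes_PS^p\otimes_P\Lambda^r_PM\,.
$$
So $\kappa/(p+r)$ descends to (\ref{fib-DR}) and contracts the complex onto
its part with $p=r=0$, which is $\bOm$. This homotopy is homogeneous, and
therefore it extends to the completion. $\Box$

\end{document}
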